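\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\eps}{\epsilon}

\title{Orthogonality Relations in All Sectors of the\\ Superintegrable Chiral Potts Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the orthogonality relation of Au-Yang and Perk from one root of the
Drinfeld polynomial to any set of roots, from the ground state sector to every
sector, and from equal to unequal charges. This gives an explicit orthogonal
basis of eigenvectors of the superintegrable $\tau_2$ model, with all norms and
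overlaps.
\end{abstract}

\section{Introduction}

The superintegrable chiral Potts model is an $N$-state generalization of the
Ising model whose spectrum has long been known \cite{AMP,Bax89}. Its transfer
matrix commutes with that of the $\tau_2$ model \cite{BS}. The eigenspaces of the
latter, called sectors, are highly degenerate. To calculate correlations one
needs a basis of each sector, with its norms and overlaps. For ordinary Bethe
states these are given by the Gaudin--Korepin and Slavnov determinants
\cite{Kor,Sla}. The degenerate states, however, contain complete strings of Bethe
roots $t\omega,t\omega^2,\dots,t\omega^N$, with $\omega=e^{2\pi i/N}$, and the
usual Bethe vector then vanishes \cite{FM,Bax02}.

Au-Yang and Perk \cite{AP} treated the ground state sector of charge $Q$. Let
$n=(n_1,\dots,n_L)$ with $0\le n_j<N$, and put $|n|=\sum_jn_j$,
$N_j=\sum_{l<j}n_l$ and $z=t^N$. For $|n|=N$ they considered
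\begin{equation}\label{APdef}
P_Q(z)=\frac1N\sum_{t^N=z}\frac{t^{-Q}(1-z)^L}{(1-t)^L},\qquad
G_Q(n,z)=\frac1N\sum_{t^N=z}\frac{t^{-Q}(1-z)^{L-1}}{\prod_j(1-t\omega^{N_j})}.
\end{equation}
Their theorem states that, at the roots $z_i$ of the Drinfeld polynomial $P_Q$,
\begin{equation}\label{APthm}
\sum_{|n|=N}\bar G_Q(n,z_i)\,G_Q(n,z_l)=-z_i\dot P_Q(z_i)^2\,\delta_{il}.
\end{equation}
Here the bar conjugates the coefficients and the dot means $d/dz$.

They later extended (\ref{APthm}) to two different charges \cite{APsm,APG}. Such
overlaps are matrix elements of the spin operator. For states with several roots
in the ground state sectors, a product formula was conjectured by Baxter
\cite{Bax09} and derived from the Onsager and loop algebras in \cite{ISTPG,APsm}.
Iorgov et al.\ \cite{ISTPG} obtained a product of the same shape for any two
sectors, up to an unknown factor, which was found for $N=2$ in \cite{IST}. The
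excited sectors have been constructed algebraically in \cite{ND,Roan}. The
determinant formulas of \cite{GMN} concern generic cyclic representations, whose
spectrum is simple.

In this paper we prove the analogue of (\ref{APthm}) on the whole space, for all
$N$, $L$, $Q$ and $|n|$. To each solution $F$ of the Bethe equations and each set
$I$ of roots of its Drinfeld polynomial $P$ we attach an explicit wave function.
These functions form an orthogonal basis. Their squared norms are the Gaudin
determinant of $F$ times $\prod_{i\in I}|z_i\dot P(z_i)^2|$. The overlaps between
different charges factorize, and their constant factor is also given by a
determinant. Bethe roots that are repeated, zero or infinite are allowed.

The new results are these norms and overlaps. The counting of states and the
simplicity of the roots are expected from the algebraic work just cited, and we
derive them on the way. We use neither the Onsager algebra nor the loop algebra.
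In particular, for $|I|\ge2$ we do not identify our vectors with products of their
generators.

We take from the literature the algebraic Bethe ansatz and Slavnov's formula.
Obtaining string states as limits is an idea of \cite{FM,Bax02,Tar03}, and
Lemma~\ref{wedge} recasts the linear system of Belliard and Slavnov \cite{BelS}
in an exterior algebra. The Wronskian equation (\ref{wr}) is of the type used in
\cite{PS,HJM}.

\section{Bethe Polynomials and Other Definitions}

Fix $N,L\ge2$ and a charge $0\le Q<N$. Throughout, $z=t^N$ and
\[
f^\pm(t)=f(\omega^{\pm1}t),\qquad
\langle f\rangle=\frac1N\sum_{s=0}^{N-1}f(\omega^st),\qquad
\phi=(1-t)^L,\qquad \cQ=\frac{(1-z)^L}{\phi}.
\]
The \emph{string} at $c\ne0$ is the set of solutions of $t^N=c$. Let $E_M$ be the
space of polynomials in $t$ of degree at most $M$, and let $Y_M=tE_{M+L-2}$.
Determinants in these spaces are taken in the monomial bases.

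Let $V_M$ have the orthonormal basis $|n\rangle$ with $|n|=M$, and let
$\Omega=|0,\dots,0\rangle$. The operator $Z_j$ multiplies by $\omega^{n_j}$, and
$X_j^{\pm1}$ shifts $n_j$ by $\pm1$, giving zero outside the allowed range. The
monodromy matrix is
\begin{equation}\label{mono}
\begin{pmatrix}A(v)&B(v)\\vC(v)&D(v)\end{pmatrix}=\prod_{j=1}^L
\begin{pmatrix}1-vZ_j&(1-Z_j)X_j\\-v(1-\omega Z_j)X_j^{-1}&\omega Z_j-v\end{pmatrix}.
\end{equation}
The $\tau_2$ transfer matrix of charge $Q$ on $V_M$ is
$T(v)=A(v)+\omega^{-Q-L-M}D(v)$. The $T(v)$ commute with one another, as do the
$B(v)$ and the $C(v)$.

Let $x_1\le\dots\le x_M$ list each site $j$ exactly $n_j$ times. The coordinate
form of the Bethe vector is \cite{Tar90,Bor}
\begin{equation}\label{coord}
\langle n|B(v_1)\cdots B(v_M)\Omega=(1-\omega)^M\sum_{\rm perm}\,
\prod_{r<s}\frac{v_r-\omega v_s}{v_r-v_s}\prod_r\varphi_{x_r}(v_r),
\qquad \varphi_x(v)=(1-v)^{x-1}(\omega-v)^{L-x},
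\end{equation}
where the sum is over the permutations of the $v_r$. For
$U=\prod_{r=1}^M(\alpha_rt-\beta_r)\in E_M$ put
$B[U]=\prod_r\alpha_r^{L-1}B(\beta_r/\alpha_r)$, and define $C[U]$ in the same
way. These are polynomials in the coefficients of $U$, so roots at infinity are
allowed. If the roots include a string, every term of (\ref{coord}) has a zero
factor. Hence
\begin{equation}\label{wheel}
B[U]\Omega=0\quad\text{if $t^N-c$ divides $U$.}
\end{equation}

To a polynomial $\tau(t)$ we attach the Baxter operator
\[
\cL f=\phi f^++\omega^{-Q}\phi^-f^--\tau f,
\]
which commutes with multiplication by $z$. The inclusion $\cL E_M\subset Y_M$
means that $\deg\tau\le L$ and
\begin{equation}\label{bc}
\tau(0)=1+\omega^{-Q},\qquad [t^L]\,\tau=(-1)^L(\omega^M+\omega^{-Q-L-M}).
\end{equation}
By (\ref{mono}), every eigenvalue of $T(t)$ on $V_M$ satisfies these conditions.

\begin{definition}
A \emph{Bethe polynomial} of charge $Q$ and level $\mu$ is a monic polynomial $F$
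with $\mu-N<\deg F\le\mu$ and without any factor $t^N-c$, $c\in\C$, such that
$\cL F=0$ for some $\tau$ satisfying (\ref{bc}) with $M=\mu$.
\end{definition}

We regard the charge and the level as part of $F$. The Drinfeld polynomial of $F$
is \cite{AMP,Bax89}
\[
P(z)=\langle y\rangle,\qquad y=\frac{t^{-Q}\cQ}{FF^+}.
\]
Lemma~\ref{basic} shows that $P$ is a Laurent polynomial with $P(1)\ne0$, and that
there is a Laurent polynomial $H(t)$ with
\begin{equation}\label{wr}
W(F,H):=FH^+-F^+H=t^{-Q}\cQ-PFF^+.
\end{equation}
Let $z_1,\dots,z_m$ be the distinct nonzero roots of $P$.

Let $p$ be the order of $F$ at $t=0$, let $d=\deg F$, and let $\pi=\mu-d$. Put
$u=1$ if $p>0$ and $u=0$ otherwise. Define integers $w$ and $\sigma$ by
\[
Q+L+d+\mu=N(w+1)-\sigma,\qquad 0\le\sigma<N.
\]
The lowest and highest terms of $\cL F=0$ give
\begin{equation}\label{ends}
p=0\ \text{ or }\ Q+p=N,\qquad\qquad \pi=0\ \text{ or }\ \sigma=0.
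\end{equation}

We now define the wave functions. Let $h_i$ be the polynomial with exponents in
$[p,p+N-1]$ that is congruent to $H$ modulo $z-z_i$. For
$I\subset\{1,\dots,m\}$ put $k=|I|$, $M=\mu+kN$ and
\[
R=\prod_{i\in I}(z-z_i),\qquad R_i=\frac{R}{z-z_i},\qquad
U_1=\sum_{i\in I}R_ih_i,\qquad U_\eps=FR+\eps U_1\in E_M.
\]
The $k$ strings are disjoint, so $U_\eps$ splits into factors analytic in $\eps$,
$k$ of which contain one string each at $\eps=0$. By (\ref{wheel}),
$B[U_\eps]\Omega=O(\eps^k)$. We set
\begin{equation}\label{vec}
|F,I\rangle=\sum_{|n|=M}G_{F,I}(n)\,|n\rangle
=\prod_{i\in I}\frac{-z_i}{N(1-z_i)^L}\;\lim_{\eps\to0}\eps^{-k}B[U_\eps]\Omega.
\end{equation}
The covector $\psi_{F,I}$ is defined by the same formula with
$\langle\Omega|C[U_\eps]$ in place of $B[U_\eps]\Omega$.

The limit is easily evaluated when $F$ has $\mu$ distinct roots, none of them on
the $k$ strings. A root $t$ of $z-z_i$ then moves to
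$t(1-\eps H(t)/Nz_iF(t))$ at first order. Only the orderings in which every string
appears in cyclic order contribute to (\ref{coord}). For the order
$t\omega,\dots,t\omega^N$, the factors within the string give
$-\eps y(t)/z_i(1-\omega)^N$, by (\ref{wr}). Therefore
\begin{equation}\label{explicit}
G_{F,I}(n)=\frac{(1-\omega)^\mu}{N^k}\sum_{\{t_i^N=z_i\}}\,
\prod_{i\in I}\frac{t_i^{-Q}}{(1-t_i)^LF(t_i)F(\omega t_i)}
\sum_v\,{\prod_{r<s}}'\frac{v_r-\omega v_s}{v_r-v_s}\prod_r\varphi_{x_r}(v_r).
\end{equation}
Here $v$ runs over the orderings of the roots of $F$ and the numbers $t_i\omega^s$,
$1\le s\le N$, in which $s$ increases along each string. The prime omits pairs
from the same string.

The ground state sector is $F=1$, of level $0$, with $P=P_Q$. For $I=\{i\}$ the
last product in (\ref{explicit}) telescopes, and we find
\begin{equation}\label{reduce}
G_{1,\{i\}}(n)=\omega^{-\sum_jjn_j}\,G_Q(n,z_i).
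\end{equation}

\section{Main Theorem and Auxiliary Identities}

For $f_1,\dots,f_M\in Y_M$ and $U\in E_M$ write
\[
[f_1,\dots,f_M\,|\,U]=\det(f_1,\dots,f_M,tU,\dots,t^{L-1}U).
\]
If $U$ is monic with distinct nonzero roots $v_1,\dots,v_M$, this equals
$\det(f_r(v_s)/v_s)/\det(v_s^{r-1})$. For $M=\mu+kN$ choose
$e_1,\dots,e_{M-k}\in E_M$ with
\[
\det(e_1,\dots,e_{M-k},F,zF,\dots,z^kF)=1,
\]
and abbreviate the list $\cL e_1,\dots,\cL e_{M-k}$ to $\cL e$. Primes refer to a
second Bethe polynomial $F'$. The sign $\doteq$ denotes equality up to a factor of
modulus one that depends only on $F$, $F'$ and $M$.

\begin{theorem}
For every Bethe polynomial, the roots $z_i$ are real and simple. Let
$M=\mu+N|I|=\mu'+N|J|$.
\begin{enumerate}
\item[(i)] For each charge $Q$, the vectors $|F,I\rangle$ that lie in $V_M$ form a
basis of eigenvectors of $T(v)$, and
\begin{equation}\label{main1}
\sum_{|n|=M}\overline{G_{F,I}(n)}\,G_{F',J}(n)
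=\delta_{FF'}\,\delta_{IJ}\,\cN_{FF}\prod_{i\in I}\bigl|z_i\dot P(z_i)^2\bigr|.
\end{equation}
\item[(ii)] For charges $Q<Q'$ there is a constant $\cN_{FF'}\ge0$, independent of
$I$, $J$ and $M$, such that
\begin{multline}\label{main2}
\sum_{|n|=M}\overline{G_{F,I}(n)}\,G_{F',J}(n)\doteq\cN_{FF'}
\prod_{i\in I}\left[z_i^{1+u-u'}\dot P(z_i)\,
\frac{\prod_{j\notin J}(z_i-z'_j)}{\prod_{l\notin I}(z_i-z_l)}\right]\\
\times\prod_{j\in J}\left[(z'_j)^{u'-u}\dot P'(z'_j)\,
\frac{\prod_{i\notin I}(z'_j-z_i)}{\prod_{l\notin J}(z'_j-z'_l)}\right].
\end{multline}
\end{enumerate}
When $\mu=\mu'$, the constants are
\begin{equation}\label{const}
\cN_{FF'}=\bigl|F(1)^L\,[\cL e_1,\dots,\cL e_\mu\,|\,F']\bigr|,
\end{equation}
with the $e_r$ chosen for $k=0$. For any levels, $\cN_{FF'}$ is fixed by the
determinant formula (\ref{over}) below, at one pair $I,J$ for which the product in
(\ref{main2}) is nonzero.
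\end{theorem}

For $F=F'=1$ the constants equal $1$. The roots are then negative, since $P_Q$ has
positive coefficients. By (\ref{reduce}), the relation (\ref{APthm}) is the case
$F=F'=1$, $M=N$ of (\ref{main1}).

We prove five lemmas first. We use the pairing
$(f,g)=\langle t^Qfg\rangle$, whose values are functions of $z$. The substitution
$t\to t/\omega$ shows that $(\cL f,g)=(f,\cL g)$. We also put
$K=\phi F^+-\omega^{-Q}\phi^-F^-$.

\begin{lemma}\label{basic}
For any $\tau$, the kernel of $\cL$ in $\C[t]$ is either zero or $F\,\C[z]$, with
$F$ free of factors $t^N-c$. For a Bethe polynomial $F$ the following hold.
\begin{enumerate}
\item[(i)] $F(1)F(\omega)\ne0$, and $F$, $F^+$ have no common nonzero root. The
kernel of $\cL$ modulo $(1-z)^L$ is $F\,\C[z]$.
\item[(ii)] $P$ is a Laurent polynomial with $P(1)\neq0$. Equation (\ref{wr}) has a
Laurent polynomial solution $H$, unique modulo $F\,\C[z^{\pm1}]$, and $\cL H=-PK$.
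\item[(iii)] The polynomial $\xi_i=\cL h_i/(z-z_i)$ lies in $Y_\mu$ but not in
$\cL\,\C[t]$. The form $\nu_j(f)=(H,f)(z_j)$ vanishes on $\cL\,\C[t]$, and
\begin{equation}\label{nu}
(F,\xi_i)=0,\qquad \nu_j(\xi_i)=\delta_{ij}\,\dot P(z_i)(1-z_i)^L.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
On the string at $1$, read $\cL f=0$ as a recurrence at
$t=\omega,\dots,\omega^{N-1}$. Since $\phi^-(\omega)=0$ and $\phi(\omega^s)\ne0$ at
these points, $f(\omega)$ determines all the values of $f$. So the solutions on
this string span at most one dimension. The kernel of $\cL$ is a saturated
submodule of the free $\C[z]$-module $\C[t]$, and therefore has rank at most one.
This proves the first assertion.

(i) The recurrence gives $F(\omega)\ne0$. Run backwards, it gives $F(1)\ne0$. Two
adjacent zeros of $F$ would propagate around their string, or as far as $t=1$, and
both are impossible. The recurrence also applies to jets of order $L$ at the
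points $\omega^s$. A solution is determined by its jet at $\omega$, and $F\,\C[z]$
realizes every such jet.

(ii) By (i), $y=\alpha/F+\beta^+/F^+$ with Laurent polynomials $\alpha,\beta$. From
$\cL F=0$ we get
\[
y+y^-=\omega^Qt^{-Q}\,\frac{(1-z)^L}{\phi\phi^-}\,\frac{\tau}{F^+F^-},
\]
which is regular at the nonzero roots of $F$. Hence $F$ divides $\alpha+\beta$, and
$y-(\beta/F)^++\beta/F$ is a Laurent polynomial. Its average is $P$, so it equals
$P+\gamma^+-\gamma$ for a Laurent polynomial $\gamma$. Then $H=\beta+\gamma F$
solves (\ref{wr}). Two solutions differ by $F$ times a function of $z$. This
function has no nonzero pole, because $F$ contains no string.

With $W=W(F,H)$ we have $F\cL H=\phi W-\omega^{-Q}\phi^-W^-$, which gives
$\cL H=-PK$. If $P(1)=0$, then $F$ and $H$ both solve the recurrence on the string
at $1$. They are independent there, as $W(1)=\cQ(1)\ne0$. This is a contradiction.

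(iii) By (ii), $z-z_i$ divides $\cL h_i$. By (\ref{ends}), the exponents of $\xi_i$
lie in $[p+1,p+L-1]$. If $\xi_i=\cL f$, then $h_i\in F\,\C[z]$ modulo $z-z_i$,
contrary to (\ref{wr}). The symmetry of $\cL$ gives $(F,\xi_i)=0$ and
$(H,\cL f)=-P\,(K,f)$. Finally, $(K,H)=-\langle t^Q\phi W\rangle$ equals
$-(1-z_i)^L$ at $z_i$.
\end{proof}

Next we describe covectors by their values on Bethe vectors. For a covector $\psi$
on $V_M$ put
\[
\hat\psi=v_1\cdots v_M\prod_{r<s}(v_s-v_r)\;\psi B(v_1)\cdots B(v_M)\Omega.
\]
This antisymmetric polynomial is an element of $\bigwedge^MY_M$. We also write
$f^*(t)=\overline{f(\omega\bar t)}$.

\begin{lemma}\label{wedge}
On $V_M$ we have $T(v)^\dagger=\omega^QT(\omega\bar v)$ and
$(B[U]\Omega)^\dagger\doteq\langle\Omega|C[U^*]$. The map $\psi\mapsto\hat\psi$ is
injective. If $\tau$ satisfies (\ref{bc}), then $\psi T(v)=\tau(v)\psi$ for all $v$
if and only if $\cL f\wedge\hat\psi=0$ for all $f\in E_M$.
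\end{lemma}

\begin{proof}
Take the adjoint of each entry of the $j$th factor in (\ref{mono}). The result is
$\omega^{-1}Z_j^{-1}$ times the same factor at $v'=\omega\bar v$, conjugated by
$\bigl(\begin{smallmatrix}0&1\\v'&0\end{smallmatrix}\bigr)$. So
$A(v)^\dagger$, $B(v)^\dagger$, $D(v)^\dagger$ are
$\omega^{-L}\prod_jZ_j^{-1}$ times $D(v')$, $C(v')$, $A(v')$. This proves the first
sentence.

We show by induction on $L$ that only multiples of $\Omega$ are killed by every
$C(v)$. This is clear for one site. Let $\sum_{l\le r}\chi_l\otimes|l\rangle$ be
such a vector, with $\chi_r\ne0$, and let a tilde refer to the first $L-1$ sites.
The component $|r\rangle$ gives $\tilde C\chi_r=0$, so we may take
$\chi_r=\tilde\Omega$. If $r>0$, the component $|r-1\rangle$ gives
\[
(1-v\omega^{r-1})\,\tilde C(v)\chi_{r-1}=(1-\omega^r)(\omega-v)^{L-1}\tilde\Omega,
\]
which fails at $v=\omega^{1-r}$. Taking adjoints, we conclude that the vectors
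$B[U]\Omega$ span $V_M$. Hence $\psi\mapsto\hat\psi$ is injective.

With $U=\prod_{r=1}^M(t-v_r)$, the standard action of the transfer matrix
\cite{KBI} reads
\[
\bigl(T(v_0)-\tau(v_0)\bigr)B[U]\Omega=\sum_{s=0}^M
\frac{v_0\,(\cL U)(v_s)}{v_s\prod_{r\ne s}(v_s-v_r)}\prod_{r\ne s}B(v_r)\,\Omega.
\]
After we apply $\psi$ and clear denominators, the right side becomes
$\pm(\cL U\wedge\hat\psi)(v_0,\dots,v_M)$. If this vanishes identically, we may
permute the variables and replace $U$ by any $\prod_{r\ne s}(t-v_r)$. For distinct
$v_r$ these polynomials span $E_M$, and the criterion follows.
\end{proof}

The next lemma extends Slavnov's formula to states with strings. Sets of indices
are listed in increasing order. We write $\xi_I$ for the list $(\xi_i)_{i\in I}$
and $\Delta_I$ for the Vandermonde determinant of $(z_i)_{i\in I}$.

\begin{lemma}\label{slav}
For every $U'\in E_M$,
\begin{equation}\label{slavstr}
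\psi_{F,I}\,B[U']\Omega\doteq
F(1)^LN^{-k}\Delta_I\prod_{i\in I}z_i\;[\cL e,\xi_I\,|\,U'].
\end{equation}
In particular, $\psi_{F,I}T(v)=\tau(v)\psi_{F,I}$, and $\psi_{F,I}$ does not depend
on the choice of $H$.
\end{lemma}

\begin{proof}
We shall deform the chain so that $U_\eps$ solves the Bethe equations. Replace the
$j$th factor in (\ref{mono}) by
\[
\begin{pmatrix}\alpha_j-\beta_jvZ_j&(1-Z_j)X_j\\
-v(\alpha_j\delta_j-\beta_j\gamma_jZ_j)X_j^{-1}&\gamma_jZ_j-\delta_jv\end{pmatrix}.
\]
This preserves the exchange relations. It changes only the functions $\varphi_x$ in
(\ref{coord}), so (\ref{wheel}) still holds. The eigenvalues $a$ and $\omega^{-M}b$
of $A$ and $D$ on $\Omega$ are now arbitrary elements of $E_L$. Our case is
$a=\phi$, $b=\omega^{-Q}\phi^-$, up to a phase in $C$.

By Korepin's sum formula \cite{Kor,KBI}, the scalar product
$S_{a,b}(U|U')=\langle\Omega|C[U]B[U']\Omega$ depends only on $a,b,U,U'$. It is
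polynomial in their coefficients and symmetric in $U,U'$. Multiplying $a$ and $b$
by a polynomial $c$, and increasing $L$ by $\deg c$, multiplies $S$ by
$\Res(U,c)\Res(U',c)$. Here $\Res(U,c)$ is the homogenized product of $c$ over the
roots of $U$. Hence we may assume $L>M$.

Put $\cL f=af^++bf^--\tau f$, and suppose that $\cL E_M\subset Y_M$ and $\cL U=0$.
Slavnov's formula \cite{Sla,KMT} states that
\begin{equation}\label{slav0}
S_{a,b}(U|U')=(-1)^M\Res(U,a)\,[\cL g_1,\dots,\cL g_M\,|\,U'],\qquad
\det(g_1,\dots,g_M,U)=1,
\end{equation}
if $U$ has $M$ distinct nonzero roots, no two of ratio $\omega$, at which $ab\ne0$.
(The usual Jacobian form comes from taking the $g_r$ proportional to the quotients
of $U$ by its linear factors.)

\emph{Step 1: repeated, zero and infinite roots.}
The quadruples $(a,b,\tau,U)$ just described are cut out by $M+L-1$ equations in a
space of dimension $3L+M+2$. So each component of this variety has dimension at
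least $2L+3$. Consider the open subset $\mathcal X$ on which $\Res(U,ab)\ne0$ and
$U$ has no factor $\alpha t^N-\beta$, with roots at infinity counted. On
$\mathcal X$ no two nonzero roots have ratio $\omega$, since $\cL U=0$ would then
produce a string.

Suppose that $U$ has $r$ distinct finite nonzero roots, $p_0$ roots at $0$ and
$p_\infty$ roots at $\infty$. Then $a$ and $U$ determine $b$ modulo $U/t^{p_0}$.
They also determine $b(0)$ if $p_0>0$, and the top coefficient of $b$ if
$p_\infty>0$. As $L>M$, these conditions on $b$ are independent. Since $\tau$ is
determined by the rest, the stratum has dimension at most
\[
2L+3+r-(M-p_0-p_\infty)-\min(p_0,1)-\min(p_\infty,1).
\]
This is less than $2L+3$ unless $r=M$. Hence the points with $r=M$ are dense in
$\mathcal X$, and (\ref{slav0}) holds on all of $\mathcal X$. By
Lemma~\ref{basic}(i), this settles the case $k=0$.

\emph{Step 2: strings.}
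Let $\mathcal O$ be the ring of convergent power series in $\eps$. We claim that
the ideals $(U_\eps,U_\eps^-)$ and $(R,\eps)$ of $\mathcal O[t^{\pm1}]$ are equal.
The extreme coefficients of $U_\eps$ are units, so it suffices to check this at
the points $\eps=0$, $t=t_0$, where $t_0\ne0$ is a root of $FR$. If $R(t_0)\ne0$,
then $U_\eps^-$ is a unit there by Lemma~\ref{basic}(i). If $R(t_0)=0$, the matrix
in
\[
\begin{pmatrix}U_\eps\\U_\eps^-\end{pmatrix}
=\begin{pmatrix}F&U_1\\F^-&U_1^-\end{pmatrix}\begin{pmatrix}R\\\eps\end{pmatrix}
\]
is invertible there by (\ref{wr}). This proves the claim.

Take our original $a,b,\tau$, and a generic polynomial $c$ of degree $M+1$. Since
$\cL U_1=R\sum_{i\in I}\xi_i$, we can write
\[
c\,\cL U_1=\beta U_\eps^-+\gamma U_\eps,\qquad\beta,\gamma\in\mathcal O[t^{\pm1}].
\]
Reducing modulo $U_\eps$, we may take the exponents of $\beta$ in $[1,M]$.
Comparison of extreme terms then puts those of $\gamma$ in $[1,L+M]$. Thus, for
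small $\eps\ne0$, the quadruple
\[
(ca,\ cb-\eps\beta,\ c\tau+\eps\gamma,\ U_\eps)
\]
lies in $\mathcal X$ for the chain of length $L+M+1$. Indeed, $U_\eps$ contains no
string because $\eps\in(U_\eps,U_\eps^-)$.

Call the corresponding operator $\cL_\eps$, and apply (\ref{slav0}) to the list
$e,(FR_i)_{i\in I}$. Its determinant with $U_\eps$ is $\pm\Delta_I+O(\eps)$. From
$\cL_\eps U_\eps=0$ we get
\[
\cL_\eps(FR_i)=-\eps\,\frac{\cL_\eps U_1}{z-z_i}
=-\eps\,c\,R_i\sum_{l\in I}\xi_l+O(\eps^2).
\]
Modulo $\cL E_M$ we have $R_i\sum_l\xi_l\equiv R_i(z_i)\xi_i$. Also,
$\prod_iR_i(z_i)=\pm\Delta_I^2$ and
$\Res(FR,\phi)=F(1)^L\prod_i(1-z_i)^L$.

By (\ref{wheel}) and symmetry, $S(U_\eps|U')$ is divisible by $\eps^k$ identically
in $a$ and $b$. We may therefore divide (\ref{slav0}) by $\eps^k$ and let
$\eps\to0$. Cancelling the resultants with $c$ gives (\ref{slavstr}).

Thus $\hat\psi_{F,I}$ is a multiple of the wedge product of $\cL e$ and $\xi_I$, and
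Lemma~\ref{wedge} gives the eigenvalue. A change of $H$ alters $\xi_i$ by an
element of $\cL E_M$, which does not affect (\ref{slavstr}).
\end{proof}

Positivity of the norm now controls the roots of $P$.

\begin{lemma}\label{roots}
We have $|F,I\rangle^\dagger\doteq\psi_{F,I}$ and $\cN_{FF}\ne0$. The $z_i$ are
real, and
\begin{equation}\label{Pform}
P=\Lambda z^{-u}\prod_{i=1}^m(z-z_i),\qquad\Lambda\ne0,\qquad m=L-1-w+u.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{slavstr}), $\psi_{F,\emptyset}$ is a nonzero eigenvector. So
$\tau^*=\omega^Q\tau$ by Lemma~\ref{wedge}, and hence
$(\cL f)^*=\omega^Q\cL f^*$. It follows that $F^*=\theta F$ with $|\theta|=1$.
Applying $*$ to (\ref{wr}) shows that $P=\theta^2P^*$, and that $-\theta H^*$ is
another choice of $H$. Therefore $|F,I\rangle^\dagger\doteq\psi_{F,I^*}$, where
$I^*$ labels the conjugate roots. For $I=\emptyset$ this shows that $\cN_{FF}$, as
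given by (\ref{const}), is the squared norm of a nonzero vector. Consequently
\begin{equation}\label{gaudin}
Y_\mu=\cL E_\mu+FY_0.
\end{equation}

By Lemma~\ref{basic}(iii), $\psi_{F,\{i\}}\ne0$. Hence
$\psi_{F,\{i\}}|F,\{j\}\rangle\neq0$ for $z_j=\bar z_i$. This number is a multiple
of the coefficient of $\eps$ in
\[
[\cL e,\xi_i\,|\,F(z-z_j)+\eps h_j].
\]
The forms $(F,\cdot)(z_j)$ and $\nu_j$ are independent by (\ref{wr}). If
$\nu_j(\xi_i)=0$, both kill every column at $\eps=0$, and the determinant is
$O(\eps^2)$. So $\nu_j(\xi_i)\ne0$. By (\ref{nu}), $z_i$ is real and simple.

It remains to treat $z=0$ and $z=\infty$. We have
\begin{equation}\label{yord}
\operatorname{ord}_0y=-Q-2p,\qquad \deg y=N(L-1-w)+\sigma+\pi.
\end{equation}
By (\ref{ends}), the exponents of $P$ therefore lie in $[-u,L-1-w]$. We must show
that both extreme coefficients are nonzero. The rational function
\begin{equation}\label{eta}
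\eta=\frac1N\sum_{s=0}^{N-1}s\,y(\omega^st)
\end{equation}
satisfies $\eta^+-\eta=y-P$. Hence $H/F-\eta$ is a function of $z$, and
$\cL(F\eta)=-PK$.

If $Q=0$, then $P(0)=y(0)\ne0$. Suppose next that $p>0$. Then $t^QF\eta$ has order
exactly $-p$ at $0$. Let $\ell(f)$ be the constant term of $t^QF\eta f$ at $0$. The
form $\ell$ kills $FY_0$ but not $t^p\in Y_\mu$. Moreover, $\ell(\cL f)$ is the
constant term of $-t^QPKf$, and $t^QK=O(z)$. If $P$ had no term $z^{-1}$, then
$\ell$ would kill $\cL E_\mu$, contrary to (\ref{gaudin}).

If $p=0$ and $Q>0$, apply this to $t^QF$. It is a Bethe polynomial of charge $N-Q$
and level $\mu+Q$, whose Drinfeld polynomial is $\omega^{-Q}P/z$.

Finally, $t^\mu F(\omega/t)$ is proportional to a Bethe polynomial of level $\mu$
and charge congruent to $-Q-L-2\mu$. Its function $y$ is a constant times a power
of $z$ times $y(1/t)$. So the statement at $\infty$ follows from the one at $0$.
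\end{proof}

For $f\in Y_M$ with $M=\mu+kN$, the exponents of $z$ in $(F,f)$ lie in
$[u+1,w+k]$. Let $\Pi f$ be the list of these $w+k-u$ coefficients, followed by
$\nu_1(f),\dots,\nu_m(f)$. By (\ref{Pform}) it has $L-1+k$ entries.

\begin{lemma}\label{coker}
The map $\Pi:Y_M\to\C^{L-1+k}$ is onto, with kernel $\cL E_M$. Consequently there
is a constant $\Theta_k$ such that, for all $g_l\in Y_M$,
\[
\det(\cL e,g_1,\dots,g_{L-1+k})=\Theta_k\det(\Pi g_1,\dots,\Pi g_{L-1+k}).
\]
It satisfies $|\Theta_k|=|\Theta_0|\,|N^2\Lambda|^k$.
\end{lemma}

\begin{proof}
A linear relation among the coefficients of $(F,f)$ is given by a combination
$\chi$ of $z^{-u-1},\dots,z^{-w-k}$ such that $F\chi$ has no exponents strictly
between $-Q-M-L$ and $-Q$. Split $F\chi=g_-+g_+$ at this gap. By (\ref{bc}), the
exponents of $\cL g_+$ exceed $-Q$, while those of $\cL g_-$ do not. So
$\cL g_\pm=0$, and $g_\pm=F\chi_\pm(z)$. Now $\chi_+$ contains only powers $z^{-r}$
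with $r\le u$, and $\chi_-$ only powers with $r>w+k$. Hence $\chi=0$.

Together with (\ref{nu}), this shows that $\Pi$ is onto. It kills $\cL E_M$, whose
codimension is $L-1+k$. So the sequence
\[
0\to F\,\C[z]_{\le k}\to E_M\xrightarrow{\ \cL\ }Y_M
\xrightarrow{\ \Pi\ }\C^{L-1+k}\to0
\]
is exact, and $\Theta_k$ is its determinant.

Take a generic $c$ with $|c|=1$, and let $t_0,\dots,t_{N-1}$ be its string.
Multiplication by $z-c$ maps this sequence into the one for $k+1$, multiplying
$\nu_i$ by $z_i-c$. The quotient is the sequence $\C\to\C^N\to\C^N\to\C$ of values
on the string, with maps $F$, $\cL$ and $(F,\cdot)(c)$. Let $\delta$ be the minor of
$\cL$ on the string obtained by deleting the row and column $t_0$. The two copies
of $\C^N$ contribute Vandermonde factors that cancel, and we get
\[
\left|\frac{\Theta_{k+1}}{\Theta_k}\right|
=\left|\frac{N\delta}{F(t_0)^2\prod_i(z_i-c)}\right|.
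\]
On the string, $f\mapsto t^QF\cL(Ff)$ is the Laplacian of a cycle with conductances
$\kappa=t^Q\phi FF^+=(1-c)^L/y$. Its principal minors are
$\pm\prod_s\kappa(t_s)\sum_s\kappa(t_s)^{-1}$. This gives
$|\delta|=N|P(c)F(t_0)^2|$. By (\ref{Pform}), the ratio above is $|N^2\Lambda|$.
\end{proof}

\begin{proof}[Proof of the theorem]
The statement about the roots is contained in Lemma~\ref{roots}. We first reduce
every overlap to a determinant of size $L-1$.

\emph{Step 1: a determinant for all overlaps.}
Let $k=|I|$ and $k'=|J|$, with arbitrary charges. The pairing $(\cdot,\cdot)$ is
always the one for $Q$. For $g\in Y_0$ define
\[
\alpha_i(g)=(H,gF')(z_i),\qquad\beta_j(g)=(F,gH')(z'_j).
\]
The exponents of $t^QgFF'$ are at most $\Xi=Q+L-1+d+d'$, where
\begin{equation}\label{Xi}
\Xi+1=N(w+k-k'+1)-\sigma-\pi'=N(w'+k'-k+1)-\sigma'-\pi-(Q'-Q).
\end{equation}
Since $\Xi\ge Nu$, we have $w+k-k'\ge u$. Let $\cD_{IJ}$ be the determinant of the
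following $L-1$ forms on $Y_0$: the coefficients of $z^{u+1},\dots,z^{w+k-k'}$ in
$(F,gF')$, the $\alpha_i$ with $i\notin I$, and the $\beta_j$ with $j\in J$.

Insert $U'=F'R'+\eps U_1'$, where $R'=\prod_{j\in J}(z-z'_j)$, into
(\ref{slavstr}), and apply Lemma~\ref{coker}. By (\ref{nu}), the columns
$\Pi\xi_i$ can be removed together with the rows $\nu_i$, $i\in I$. This produces
the sign $s_I=(-1)^{\sum_{i\in I}i}$ and the factors $\dot P(z_i)(1-z_i)^L$. At
$\eps=0$, the remaining rows $\nu_i$ are $R'(z_i)\alpha_i$.

Now replace the coefficients of $(F,gU')$ by new coordinates: the coefficients of
the quotient of $z^{-u-1}(F,gU')$ by $R'$, and the values of $(F,gU')$ at the
$z'_j$, $j\in J$. The Jacobian of this change is
$\pm\Delta'_J\prod_{j\in J}(z'_j)^{u+1}$. The values are
$\eps R'_j(z'_j)\beta_j(g)$, so they supply the factor $\eps^{k'}$. With the
normalization (\ref{vec}), we obtain
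\begin{multline}\label{over}
\sum_n\overline{G_{F,I}}\,G_{F',J}\doteq
F(1)^L\Theta_0N^{k-k'}\Lambda^k\,s_I\Delta_I\Delta'_J\,\cD_{IJ}\\
\times\prod_{i\in I}z_i\dot P(z_i)(1-z_i)^L
\prod_{j\in J}\frac{\prod_{i\notin I}(z_i-z'_j)}{(z'_j)^u(1-z'_j)^L}.
\end{multline}
When $\mu=\mu'$, the case $I=J=\emptyset$ of (\ref{slavstr}) gives (\ref{const}).

\emph{Step 2: equal charges.}
By Lemma~\ref{wedge}, the $T(v)$ are commuting normal operators. By
Lemma~\ref{basic}, different Bethe polynomials contributing to $V_M$ have different
$\tau$. So their vectors are orthogonal.

If $F'=F$, then $\beta_j=\alpha_j$. Hence $\cD_{IJ}=0$ for $I\ne J$, and
$\cD_{II}=\pm\cD_{\emptyset\emptyset}$. By (\ref{Pform}),
\begin{equation}\label{disc}
\Lambda^k\Delta_I^2\doteq
\prod_{i\in I}\frac{z_i^u\dot P(z_i)}{\prod_{l\notin I}(z_i-z_l)}.
\end{equation}
Substituting this into (\ref{over}), and comparing with $I=\emptyset$, gives
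(\ref{main1}).

\emph{Step 3: completeness.}
Let $\psi\ne0$ be a left eigenvector on $V_M$ with eigenvalue $\tau$. By
Lemma~\ref{wedge}, the nonzero $M$-vector $\hat\psi$ is divisible by every element
of $\cL E_M$. Therefore $\dim\cL E_M\le M$, and $\cL$ has a kernel in $E_M$. By
Lemma~\ref{basic}, $\tau$ comes from a Bethe polynomial $F$ with $M=\mu+kN$ and
$k\ge0$. Moreover,
\[
\hat\psi=\cL e_1\wedge\dots\wedge\cL e_{M-k}\wedge\zeta,\qquad
\zeta\in{\textstyle\bigwedge^k}(Y_M/\cL E_M).
\]
If $k=0$, this determines $\psi$ up to a scalar.

Let $k\ge1$ and let $c$ be generic. The $N$ evaluations on the string at $c$ span
the same space as the form $\ell_c=(F,\cdot)(c)$ together with $N-1$ forms that are
independent on $\cL E_M$. Represent $\zeta$ in a complement of $\cL E_M$ on which
these $N-1$ forms vanish. By (\ref{wheel}), the contraction of $\hat\psi$ with all
$N$ forms is zero. Hence the contraction of $\zeta$ with $\ell_c$ is zero.

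So $\zeta$ lies in the $k$th exterior power of the common kernel of the $\ell_c$ in
$Y_M/\cL E_M$. This kernel has dimension $m$ by Lemma~\ref{coker}. The eigenspace
in $V_M$ therefore has dimension at most $\binom mk$, and it is spanned by the
$\binom mk$ nonzero orthogonal vectors $|F,I\rangle$. This proves (i).

\emph{Step 4: charges $Q<Q'$.}
If the first group of forms in $\cD_{IJ}$ is dependent, all overlaps vanish, and
(\ref{main2}) holds with $\cN_{FF'}=0$. Assume that it is independent. Then
$\cZ=\{g\in Y_0:(F,gF')=0\}$ has dimension $m-k+k'$, and $\cD_{IJ}$ is a fixed
multiple of the determinant of the remaining forms on $\cZ$. We shall find the
linear relations among these forms from the residues of
\[
\rho_g=\frac{(H,gF')}{P}-\frac{(F,gH')}{P'}
=\Bigl\langle t^QgFF'\Bigl(\frac\eta P-\frac{\eta'}{P'}\Bigr)\Bigr\rangle,
\qquad g\in\cZ.
\]
The second expression, with $\eta$ from (\ref{eta}), is valid because $(F,gF')=0$.

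Consider first $z=1$. Let $\Sigma$ equal the constant $-s$ near $t=\omega^s$, for
$1\le s\le N$. Modulo $(1-z)^L$ we have $\phi(\Sigma^+-\Sigma)\equiv-\phi$, and so
$\cL(F\Sigma)\equiv-K=\cL(H/P)$. By Lemma~\ref{basic}(i), $H/P\equiv F\Sigma$ up to
$F\,\C[z]$. The same holds for $H'/P'$, with the same $\Sigma$. Hence $\rho_g$ is
divisible by $(1-z)^L$.

At $t=0$, (\ref{Pform}) and (\ref{yord}) show that the two terms inside the average
have orders at least
\[
1+p'-p+Nu\ge1\qquad\text{and}\qquad 1+Q+p-(Q'+p')+Nu'>N(u'-1).
\]
Therefore $\rho_g=O(z^{u'})$.

At infinity we use that $\Xi\ge N(w+k-k')$. This holds because either the
coefficient of $z^{w+k-k'}$ is a nonzero form, or $w+k-k'=u$. By (\ref{Xi}) it says
that $\sigma+\pi'<N$. The integer $(\sigma+\pi')-(\sigma'+\pi)$ is congruent to
$Q'-Q$ modulo $N$, so
\begin{equation}\label{ineq}
(\sigma+\pi')-(\sigma'+\pi)\le Q'-Q.
\end{equation}
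Since $\sigma\pi=\sigma'\pi'=0$, this implies $\sigma-\sigma'\le Q'-Q$ and
$\pi'-\pi\le Q'-Q$. The functions $\eta/P$ and $\eta'/P'$ have degrees at most
$\sigma+\pi$ and $\sigma'+\pi'$. The second expression in (\ref{Xi}) now gives
$\rho_g=O(z^{w'+k'-k})$.

Put $q=m'+k-k'$. By these three estimates and (\ref{Pform}), the function
$z^{-u'}(1-z)^{-L}\rho_g$ has poles only at the $z_i$ and $z'_j$, and is
$O(z^{-q-1})$ at infinity. The residue theorem gives
\begin{equation}\label{rel}
\sum_{i=1}^m\frac{\alpha_i(g)}{\gamma_i}\,z_i^l
-\sum_{j=1}^{m'}\frac{\beta_j(g)}{\gamma'_j}\,(z'_j)^l=0\qquad(0\le l<q),
\end{equation}
where $\gamma_i=z_i^{u'}(1-z_i)^L\dot P(z_i)$ and
$\gamma'_j=(z'_j)^{u'}(1-z'_j)^L\dot P'(z'_j)$.

This Vandermonde system has rank $q$, even if $P$ and $P'$ share roots. Indeed,
$q\le m'$ if $k\le k'$. If $k>k'$, then (\ref{Xi}) and (\ref{ineq}) give
$w'-w\ge2(k-k')$, and so $q\le m$. The solution space of (\ref{rel}) thus has
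dimension $m+m'-q=\dim\cZ$.

The maximal minors of a basis of solutions are proportional to the signed
complementary minors of the system. With $J^c$ the complement of $J$, we obtain
\[
\cD_{IJ}\doteq c_0\,s_Is_J\,\Delta_I\Delta'_{J^c}
\prod_{i\in I,\,j\notin J}(z_i-z'_j)\prod_{i\in I}\gamma_i^{-1}\prod_{j\in J}\gamma'_j,
\]
where $c_0$ depends only on $F$ and $F'$. Substitute this into (\ref{over}), and use
(\ref{disc}) together with
\[
s_J\Delta'_J\Delta'_{J^c}\prod_{j\in J,\,l\notin J}(z'_j-z'_l)
\doteq\Delta'_{\{1,\dots,m'\}}.
\]
The result is (\ref{main2}), with
$\cN_{FF'}=|c_0F(1)^L\Theta_0N^{k-k'}\Delta'_{\{1,\dots,m'\}}|$. This is
independent of $M$, because $k-k'=(\mu'-\mu)/N$.
\end{proof}

Because the system is complete, the orthogonality relation also has a dual form.
For each charge $Q$ and all $n,n'$ with $|n|=|n'|=M$,
\[
\sum_{F,\,I:\ \mu+N|I|=M}
\frac{G_{F,I}(n)\,\overline{G_{F,I}(n')}}
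{\cN_{FF}\prod_{i\in I}|z_i\dot P(z_i)^2|}=\delta_{nn'}.
\]

\end{document}
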